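\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}_{DW}}
\newcommand{\pt}{\partial_{\theta}}

\begin{document}
\title[Instability of the first excited state]{A Short Proof of the Instability of the First Excited State of the De Gregorio Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Jiu proved two-sided exponential growth bounds for the De Gregorio model linearized at $-\sin2\theta$, valid for a whole cone of odd initial data. We give a short, self-contained proof of their theorem, with explicit constants and less regularity. The symmetric part of the linearized operator is diagonal, and its entries after the first lie within $2/(k+2)^2$ of $-1/2$. This inequality makes the second derivative of the energy a diagonally dominant quadratic form, so no eigenvalue analysis or Galerkin estimate is needed. The same bound provides a Chetaev function for the full equation, from which nonlinear instability follows without a compactness argument.
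\end{abstract}
\maketitle

{\bf Key words:} De Gregorio model, excited states, instability, Chetaev function.

{\bf MSC 2020:} 35B10, 35B35, 35Q35.

\section{Introduction}

The De Gregorio model \cite{DG} on the torus $\T=\mathbb{R}/2\pi\mathbb{Z}$ is
\begin{equation}\label{DG}
\partial_t\omega+U\pt\omega=\omega\,\pt U,\qquad \pt U=H\omega,
\end{equation}
where $H$ is the Hilbert transform, so that $H\sin k\theta=-\cos k\theta$ and $H\cos k\theta=\sin k\theta$ for $k\ge1$. It adds transport to the Constantin--Lax--Majda model \cite{CLM} of vortex stretching. We consider odd solutions and take $U$ odd. The two usual gauges $U(t,0)=0$ and $\int_\T U\,d\theta=0$ then coincide.

Every function $-\sin k\theta$ is a steady state. Jia, Stewart and \v{S}ver\'ak \cite{JSS} proved that the ground state $k=1$ is stable. Lei, Liu and Ren \cite{LLR} found an energy proof, based on a weighted space in which the linearized operator is a diagonal matrix plus a skew one. Guo and Jiu \cite{GJ} adapted this space to the first excited state $k=2$ and proved linear and nonlinear instability. Their method was extended to an MHD model in \cite{DGJ}. More recently, Pascual-Caballo \cite{PC} gave a computer-assisted proof that every excited state has an unstable eigenvalue, and deduced Hadamard instability for perturbations along the eigenfunction.

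The purpose of this paper is to simplify the proof of the instability theorem of \cite{GJ}. Put $\omega=-\sin2\theta+\eta$ and $U=\frac12\sin2\theta+v$, where $v$ is the odd primitive of $H\eta$. Then \eqref{DG} becomes
\begin{equation}\label{NL}
\partial_t\eta+L\eta=N(\eta),\qquad \eta(0)=\eta_0,
\end{equation}
with
\[
L\eta=\tfrac12\sin2\theta\,\pt(\eta+2v)-\cos2\theta\,(\eta+2v),\qquad N(\eta)=\eta\,\pt v-v\,\pt\eta .
\]
The linearized problem is
\begin{equation}\label{LIN}
\partial_t\eta+L\eta=0,\qquad \eta(0)=\eta_0.
\end{equation}
Let $\rho=(4\pi\sin^2\theta)^{-1}$. As in the computations of \cite{GJ}, $\rho^{1/2}$ means the signed root $(2\sqrt\pi\sin\theta)^{-1}$. We always write $u=\rho^{1/2}\pt\eta$, and we work in the Hilbert space
\[
\HH=\{\eta\in H^1(\T):\ \eta\text{ odd},\ u\in L^2(\T)\},\qquad
\langle\xi,\eta\rangle_\rho=\int_\T\rho\,\pt\xi\,\pt\eta\,d\theta ,
\]
whose norm is $\|\eta\|_\rho=\|u\|_{L^2}$. For an integer $m\ge0$, let $X^m$ be the space of $\eta\in\HH$ with $\|\eta\|_{X^m}:=\|u\|_{H^m}<\infty$.

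The first statement supplies the solutions.

\begin{theorem}\label{thm:exist}
Let $m\ge1$ and $\eta_0\in X^m$. Then \eqref{LIN} has a unique solution in $C([0,\infty);X^1)\cap C^1([0,\infty);X^0)$. It is classical, and it belongs to $C^j([0,\infty);X^{m-j})$ for $0\le j\le m$.
\end{theorem}

The main theorem is the following.

\begin{theorem}\label{thm:main}
Let $\lambda_1=\frac1{25}$ and $\lambda_2=\frac9{16}$. If $0\ne\eta_0\in X^1$ and $\langle-L\eta_0,\eta_0\rangle_\rho\ge0$, then the solution of \eqref{LIN} satisfies
\begin{equation}\label{main}
0<J_1^{1/2}(t)<\|\eta(t)\|_\rho<J_2^{1/2}(t)\qquad\text{for all }t>0,
\end{equation}
where
\[
J_i(t)=\|\eta_0\|_\rho^2\cosh\big(2\sqrt{\lambda_i}\,t\big)+\frac{\langle-L\eta_0,\eta_0\rangle_\rho}{\sqrt{\lambda_i}}\sinh\big(2\sqrt{\lambda_i}\,t\big),\qquad i=1,2.
\]
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of \cite{GJ}, which assume $\eta_0\in X^m$ with $m>3$ and give \eqref{main} for some constants $\frac1{50}<\lambda_1<\lambda_2<\frac35$.
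\end{remark}

The estimate behind Theorem \ref{thm:main} also applies directly to the nonlinear problem.

\begin{theorem}\label{thm:nl}
There is an absolute constant $\varepsilon_0>0$ with the following property. Let $\eta_0\in X^3$ satisfy $0<\|\eta_0\|_\rho<\varepsilon_0$ and $\langle-L\eta_0,\eta_0\rangle_\rho\ge0$. Then the solution of \eqref{NL} exists up to a finite time $\tau$ at which $\|\eta(\tau)\|_\rho=\varepsilon_0$, and
\begin{equation}\label{nlgrowth}
\|\eta(t)\|_\rho\ge 5^{-1/2}e^{t/5}\|\eta_0\|_\rho\qquad\text{for }0\le t\le\tau .
\end{equation}
\end{theorem}

In particular we recover \cite[Theorem 1.3]{GJ}.

\begin{corollary}\label{cor}
Let $m>3$, let $\delta,K>0$, and let $F(y)\le Ky$ for $y\ge0$. There is $\eta_0$ with $0<\|u_0\|_{H^m}<\delta$ and $\langle-L\eta_0,\eta_0\rangle_\rho=0$ for which the following hold.
\begin{enumerate}
\item The unique solution of \eqref{NL} exists, and $u$ is smooth, on $[0,T_0]\times\T$. Here $T_0=\ln\big(1+(2C_0\|u_0\|_{H^m})^{-1}\big)$ and $C_0$ is an absolute constant.
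\item $\|u(t_K)\|_{L^2}>F(\|u_0\|_{H^m})$ for some $t_K\in(0,T_0)$.
\end{enumerate}
\end{corollary}

\begin{remark}
Theorem \ref{thm:nl} is an instability in the sense of Hadamard, which was left open in \cite{GJ}. A result of this kind was obtained earlier in \cite{PC}, where the perturbation even leaves a ball in $H^1$. Theorem \ref{thm:nl} concerns only $k=2$ and the norm of $\HH$, but it covers the whole cone of data and needs no computer.
\end{remark}

For completeness we also deduce the stability result \cite[Theorem 1.4]{GJ}. Apart from the endpoint rate, it is the odd case of the ground state theorem of \cite{LLR}, rescaled by $\theta\mapsto2\theta$.

\begin{theorem}\label{thm:stab}
If $\eta_0\in\HH$ is $\pi$-periodic and $\|\eta_0\|_\rho\le\varepsilon_0$, then the unique $H^1$ solution of \eqref{NL} is global, and $\|\eta(t)\|_\rho\le2e^{-3t/8}\|\eta_0\|_\rho$ for $t\ge0$.
\end{theorem}

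Let us say what is borrowed and what is changed. From \cite{GJ} we take the basis of $\HH$, the matrix of $L$ in that basis (rederived below), and the idea of differentiating $E=\|\eta\|_\rho^2$ twice. In \cite{GJ}, $E''$ is split into an infinite family of $2\times2$ forms, whose eigenvalues are bounded through a study of the monotonicity of rational functions. The summation is justified by Galerkin estimates of high order. We use instead that the symmetric part of $-L$ is $-\frac12+\operatorname{diag}(p_k)$, with
\[
|p_k|\le\frac{2}{(k+2)^2}\qquad(k\ge2).
\]
The constant $-\frac12$ commutes with the skew part, and the decay of $p_k$ outweighs the linear growth of the skew entries. Hence $E''$ is diagonally dominant, and only one of its off-diagonal entries has to be evaluated.

Existence follows by treating $L$ as a bounded perturbation of a transport operator. This standard device is used in unweighted spaces in \cite{PC}. For the nonlinear problem, \cite{GJ} uses a second Galerkin scheme and a compactness argument by contradiction. We replace these by the standard local theory and the classical method of Chetaev \cite{Ch}. Our estimate of the cubic terms is a variant of those in \cite{LLR,GJ}.

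Section \ref{s2} computes the matrix of $L$. Sections \ref{s3} and \ref{s4} prove Theorems \ref{thm:exist} and \ref{thm:main}, without using any result from the papers cited above. Sections \ref{s5} and \ref{s6} treat the nonlinear problem. Implied constants in $\lesssim$ are absolute.

\section{Preliminaries}\label{s2}

Set
\[
e_k=\frac{\sin(k+2)\theta}{k+2}-\frac{\sin k\theta}{k}\quad(k\ge1),\qquad
f_k=-\frac{\sin(k+1)\theta}{\sqrt\pi}\quad(k\in\mathbb{Z}).
\]
Then $\rho^{1/2}\pt e_k=f_k$. The map $\eta\mapsto u$ is an isometry of $\HH$ onto the odd $L^2$ functions orthogonal to $f_0$. Indeed, its inverse is $\eta(\theta)=2\sqrt\pi\int_0^\theta u(\varphi)\sin\varphi\,d\varphi$, and this function is periodic exactly when $u\perp f_0$. Thus $(e_k)_{k\ge1}$ is an orthonormal basis of $\HH$. We write
\[
\eta=\sum_{k\ge1}x_ke_k,\qquad u=\sum_{k\ge1}x_kf_k,\qquad x_{-1}=x_0=0,
\]
and note that $\|\eta\|_{X^m}^2$ is comparable to $\sum k^{2m}x_k^2$.

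\begin{lemma}\label{lem:matrix}
The operator $L$ is bounded from $X^{m+1}$ to $X^m$ for every $m\ge0$. For $\eta\in X^1$, the coordinates of $-L\eta$ are
\begin{equation}\label{A}
(Ax)_k=\mu_kx_k+d_{k+2}x_{k+2}-d_kx_{k-2},
\end{equation}
where
\[
d_k=\frac{(k-2)^2(k+2)}{4k^2}=\frac{k-2}{4}-\frac{k-2}{k^2},\qquad \mu_k=d_k-d_{k+2}.
\]
\end{lemma}

\begin{proof}
Differentiation gives $\pt L\eta=\frac12\sin2\theta\,(\pt^2+4)(\eta+2v)$. For $\eta=k^{-1}\sin k\theta$ we have $v=-k^{-2}\sin k\theta$, and so
\[
\pt L\eta=-2d_k\sin2\theta\sin k\theta=d_k\big(\cos(k+2)\theta-\cos(k-2)\theta\big).
\]
Since $L\eta$ is odd and $d_2=0$, it follows that $L(k^{-1}\sin k\theta)=d_k(e_k+e_{k-2})$, with $e_{-1}=e_0=0$. Subtracting two such identities, we get
\[
-Le_k=d_ke_{k-2}+\mu_ke_k-d_{k+2}e_{k+2}.
\]
This is \eqref{A} for finite sums. The lemma follows by density, because the coefficients are $O(k)$ and $L:\HH\to L^2$ is continuous.
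\end{proof}

The second expression for $d_k$ gives $0\le d_{k+2}\le k/4$ and
\begin{equation}\label{mu}
\mu_k=-\frac12+p_k,\qquad p_k=\frac{k}{(k+2)^2}-\frac{k-2}{k^2}=\frac{2}{(k+2)^2}\Big(\frac{2k+4}{k^2}-1\Big).
\end{equation}
Thus $\mu_1=\frac{11}{18}$. For $k\ge2$ we have $0<(2k+4)/k^2\le2$, and therefore
\begin{equation}\label{p}
|p_k|\le\frac2{(k+2)^2},\qquad -\frac58\le\mu_k\le-\frac38\qquad(k\ge2).
\end{equation}

Finally, let $\eta\in X^1$ and let $(c_k)$ be a bounded sequence. Shifting the index in the last term of \eqref{A}, we obtain
\begin{equation}\label{shift}
\sum_{k\ge1}c_kx_k(Ax)_k=\sum_{k\ge1}c_k\mu_kx_k^2+\sum_{k\ge1}(c_k-c_{k+2})\,d_{k+2}\,x_kx_{k+2},
\end{equation}
where all the series converge absolutely. We define
\[
E=\sum_{k\ge1}x_k^2=\|\eta\|_\rho^2,\qquad Q=\sum_{k\ge1}\mu_kx_k^2 .
\]
The choice $c_k=1$ in \eqref{shift} shows that
\begin{equation}\label{Q}
\langle-L\eta,\eta\rangle_\rho=Q\le\tfrac{11}{18}E .
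\end{equation}

\section{Existence and uniqueness for the linearized equation}\label{s3}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $Y^m$ be the space of odd functions in $H^m(\T)$. Regard $A$ as acting on $u$ through the basis $(f_k)_{k\ge1}$, and put $Af_0=0$. The operator $T=-\frac12\sin2\theta\,\pt$ satisfies
\[
Tf_k=\tfrac{k+1}{4}\,(f_{k-2}-f_{k+2}).
\]
Since $d_k=k/4+O(1)$, the matrix of $A-T$ is banded and has bounded entries. So $A-T$ is bounded on every $Y^m$.

Let $\Phi_t$ be the flow of the odd vector field $\frac12\sin2\theta$. Then $e^{tT}f=f\circ\Phi_{-t}$ is a strongly continuous group on every $Y^m$, and Picard iteration solves the linear equation
\[
u(t)=e^{tT}u_0+\int_0^te^{(t-s)T}(A-T)u(s)\,ds
\]
in $C([0,\infty);Y^m)$. Differentiating, we find $\partial_t^ju=A^ju\in C([0,\infty);Y^{m-j})$ for $j\le m$. The range of $A$ is orthogonal to $f_0$, so $u(t)\perp f_0$ for all $t$. Hence $u$ corresponds to a solution $\eta$ of \eqref{LIN} with the stated regularity. It is classical because $X^1\subset C^1(\T)$ and $X^0\subset C(\T)$. Uniqueness follows from Gronwall's inequality, since $E'=2Q\le2E$ by \eqref{Q}.
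\end{proof}

\section{Instability of the linearized equation around $-\sin2\theta$}\label{s4}

Define the quadratic form
\[
B=\sum_{k\ge1}\mu_k^2x_k^2+\sum_{k\ge1}b_kx_kx_{k+2},\qquad b_k=(p_k-p_{k+2})\,d_{k+2}.
\]
The choice $c_k=\mu_k$ in \eqref{shift} shows that
\begin{equation}\label{B}
\sum_{k\ge1}\mu_kx_k(Ax)_k=B\qquad\text{for }\eta\in X^1 .
\end{equation}

\begin{lemma}\label{lem:key}
On $\HH$ we have $\frac3{64}E\le B\le\frac59E$.
\end{lemma}

\begin{proof}
For $k\ge2$, the bound \eqref{p} and the inequality $(k+a)^2\ge4ak$ give
\[
|b_k|\le\frac k4\Big(\frac2{(k+2)^2}+\frac2{(k+4)^2}\Big)\le\frac1{16}+\frac1{32}=\frac3{32}.
\]
The remaining coefficient is $b_1=\big(\frac{10}9-\frac2{225}\big)\frac5{36}=\frac{62}{405}<\frac16$. Since $\frac1{24}<\frac3{64}$, we get
\[
\sum_{k\ge1}|b_kx_kx_{k+2}|\le\frac16x_1^2+\frac1{24}x_3^2+\frac3{64}\sum_{k\ge2}(x_k^2+x_{k+2}^2)
\le\frac16x_1^2+\frac3{32}\sum_{k\ge2}x_k^2 .
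\]
Now $\mu_1^2=\frac{121}{324}$, and $\frac9{64}\le\mu_k^2\le\frac{25}{64}$ for $k\ge2$. So the numbers $\mu_1^2\pm\frac16$ and $\mu_k^2\pm\frac3{32}$ $(k\ge2)$ all lie in $[\frac3{64},\frac59]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The forms $E$ and $Q$ are bounded on $X^0$, and $\eta\in C([0,\infty);X^1)\cap C^1([0,\infty);X^0)$. Hence \eqref{Q} and \eqref{B} give
\[
E'=2Q,\qquad Q'=2B,\qquad\text{and so}\qquad E''=4B .
\]
The function $J_i$ solves $J_i''=4\lambda_iJ_i$ with $J_i(0)=E(0)$ and $J_i'(0)=E'(0)$. By variation of constants,
\[
E(t)-J_i(t)=\frac2{\sqrt{\lambda_i}}\int_0^t\sinh\big(2\sqrt{\lambda_i}\,(t-s)\big)\,\big(B(s)-\lambda_iE(s)\big)\,ds .
\]
We have $\lambda_1<\frac3{64}$, $\lambda_2>\frac59$ and $E(0)>0$. By Lemma \ref{lem:key}, for every $t>0$ the integral is positive if $i=1$ and negative if $i=2$. Finally, $J_1(t)\ge E(0)>0$ because $Q(0)\ge0$.
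\end{proof}

\section{Nonlinear instability}\label{s5}

\subsection{Existence and energy estimates for the nonlinear equation}
We quote the standard local theory.

\begin{lemma}[{\cite[Theorems 3.1, 3.2 and Proposition 5.1]{OSW}}]\label{lem:osw}
Let $\omega_0\in H^1(\T)$ have mean zero. Then \eqref{DG}, with $\int_\T U\,d\theta=0$, has a unique maximal solution $\omega\in C([0,T^*);H^1)\cap C^1([0,T^*);L^2)$. If $T^*<\infty$, then $\|\omega(t)\|_{H^1}$ is unbounded. If $\omega_0\in H^s$ for an integer $s\ge2$, then $\|\omega(t)\|_{H^s}$ is bounded on compact subintervals of $[0,T^*)$.
\end{lemma}

By uniqueness, oddness and $\pi$-periodicity are preserved. Let $\eta_0\in X^3\subset H^4$. Interpolation and the equation give $\omega\in C([0,T^*);H^3)\cap C^1([0,T^*);H^2)$. Moreover,
\[
\partial_t\pt\omega=\omega\,\pt^2U-U\pt^2\omega
\]
vanishes at $\theta=0,\pi$, so $\pt\eta$ remains zero at these two points. By Hardy's inequality, division by $\sin\theta$ is bounded from $\{f\in H^s:f(0)=f(\pi)=0\}$ to $H^{s-1}$ for each integer $s\ge1$. Therefore
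\[
\eta\in C([0,T^*);X^1)\cap C^1([0,T^*);X^0),
\]
and $u$ is smooth if $\eta_0$ is smooth. Since $\|\eta\|_{H^1}\lesssim\|\eta\|_\rho$, the solution continues as long as $E$ stays bounded.

\begin{lemma}\label{lem:cubic}
There is an absolute constant $C_0>0$ such that every solution of \eqref{NL} with $\eta_0\in X^3$ satisfies
\[
|E'-2Q|+|Q'-2B|\le C_0E^{3/2}.
\]
\end{lemma}

\begin{proof}
Put $n=\rho^{1/2}\pt N(\eta)$ and $w=\sum_{k\ge1}p_kx_kf_k$. By \eqref{mu}, \eqref{Q} and \eqref{B},
\[
E'-2Q=2\int_\T nu\,d\theta,\qquad Q'-2B=\int_\T n\,(2w-u)\,d\theta .
\]
We have $\pt N(\eta)=\eta\,\pt^2v-v\,\pt^2\eta$ and $\rho^{1/2}\pt^2\eta=\pt u+u\cot\theta$. Also $\rho^{1/2}\pt^2v=Hu$, because $H\pt e_k=2\sin\theta\cos(k+1)\theta$. Consequently
\[
n=-\pt(vu)+g,\qquad g=(\pt v-v\cot\theta)\,u+\eta\,Hu .
\]
Since $v(0)=v(\pi)=0$, the mean value theorem and Sobolev's inequality give
\[
\|v/\sin\theta\|_{L^\infty}+\|\pt v\|_{L^\infty}+\|\eta\|_{L^\infty}\lesssim\|\eta\|_{H^1}\lesssim E^{1/2}.
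\]
Thus $\|g\|_{L^2}\lesssim E$, while $\|w\|_{H^1}\lesssim E^{1/2}$ by \eqref{p}. Integration by parts now shows that both
\[
\int_\T nu\,d\theta=\int_\T\big(gu-\tfrac12u^2\pt v\big)\,d\theta
\qquad\text{and}\qquad
\int_\T nw\,d\theta=\int_\T\big(gw+vu\,\pt w\big)\,d\theta
\]
are $O(E^{3/2})$.
\end{proof}

\subsection{Nonlinear instability}

\begin{proof}[Proof of Theorem \ref{thm:nl}]
Let $\varepsilon_0=1/(100C_0)$ and $V=Q+\frac15E$. Then $V\le E$ by \eqref{Q}, and $V(0)\ge\frac15E(0)$. As long as $E^{1/2}\le\varepsilon_0$, the solution continues, and Lemmas \ref{lem:key} and \ref{lem:cubic} give
\[
V'\ge2B+\tfrac25Q-\tfrac1{100}E\ge\tfrac25V+\big(\tfrac3{32}-\tfrac2{25}-\tfrac1{100}\big)E\ge\tfrac25V .
\]
During this time $E(t)\ge V(t)\ge\frac15e^{2t/5}E(0)$. This is \eqref{nlgrowth}, and it forces $E^{1/2}$ to reach $\varepsilon_0$ at a finite first time $\tau$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
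Let $\phi=\sqrt{27}\,e_1+\sqrt{44}\,e_2$ and $\eta_0=\varepsilon\phi$ with $\varepsilon>0$. Then $Q(0)=0$, because $\mu_1=\frac{11}{18}$ and $\mu_2=-\frac38$.

By \eqref{Q} and Lemma \ref{lem:cubic}, $y=E^{1/2}$ satisfies $y'\le y+C_0y^2$ wherever $y>0$. Since $y(0)\le\|u_0\|_{H^m}$, we obtain
\[
y(t)\le\frac{e^ty(0)}{1-C_0y(0)(e^t-1)}\le2e^ty(0)\qquad\text{for }t\le T_0 .
\]
So the smooth solution exists on $[0,T_0]$, which proves (1).

Choose $t_K>0$, independently of $\varepsilon$, such that $5^{-1/2}e^{t_K/5}\|\phi\|_\rho>K\|\phi\|_{X^m}$. For small $\varepsilon$ we have $\|u_0\|_{H^m}<\delta$, $t_K<T_0$ and $2e^{t_K}y(0)<\varepsilon_0$. Hence $t_K<\tau$, and \eqref{nlgrowth} gives
\[
\|u(t_K)\|_{L^2}>K\|u_0\|_{H^m}\ge F(\|u_0\|_{H^m}).\qedhere
\]
\end{proof}

\section{Nonlinear stability}\label{s6}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
A function in $\HH$ is $\pi$-periodic exactly when $x_k=0$ for all odd $k$. In that case $Q\le-\frac38E$ by \eqref{p}. Suppose first that $\eta_0\in X^3$. By Lemma \ref{lem:cubic}, $z=e^{3t/8}E^{1/2}$ satisfies $z'\le C_0e^{-3t/8}z^2$ wherever $z>0$. Thus
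\[
z(t)\le\frac{z(0)}{1-\frac83C_0z(0)}\le2z(0).
\]
This is the required bound, and it makes the solution global.

For general $\eta_0$, let $\omega=-\sin2\theta+\eta$ be the solution from Lemma \ref{lem:osw}. Let $\omega^j=-\sin2\theta+\eta^j$ be the global solutions whose data $\eta^j(0)$ are the partial sums of $\eta_0$ in the basis $(e_k)$, and let $U^j$ be their velocities. The difference $\zeta=\omega-\omega^j$ solves
\[
\partial_t\zeta+U\pt\zeta+(U-U^j)\,\pt\omega^j=\zeta H\omega+\omega^jH\zeta .
\]
Since $\|U-U^j\|_{L^\infty}\lesssim\|\zeta\|_{L^2}$, we have
\[
\frac{d}{dt}\|\zeta\|_{L^2}^2\lesssim\big(\|\omega\|_{H^1}+\|\omega^j\|_{H^1}\big)\|\zeta\|_{L^2}^2 .
\]
The $\eta^j$ are uniformly bounded in $\HH$. So for each $t<T^*$ we get $\eta^j(t)\to\eta(t)$ in $L^2$, and hence weakly in $\HH$. The decay bound passes to the limit, and Lemma \ref{lem:osw} gives $T^*=\infty$.
\end{proof}

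\begin{thebibliography}{9}

\bibitem{Ch} N. G. Chetaev, \emph{A theorem on instability} (Russian), Dokl. Akad. Nauk SSSR \textbf{1} (1934), no.~9, 529--531.

\bibitem{CLM} P. Constantin, P. D. Lax and A. Majda, \emph{A simple one-dimensional model for the three-dimensional vorticity equation}, Comm. Pure Appl. Math. \textbf{38} (1985), 715--724.

\bibitem{DG} S. De Gregorio, \emph{A partial differential equation arising in a 1D model for the 3D vorticity equation}, Math. Methods Appl. Sci. \textbf{19} (1996), 1233--1255.

\bibitem{DGJ} N. De Nitti, J. Guo and Q. Jiu, \emph{Stability and instability of a one-dimensional MHD model}, arXiv:2602.13995.

\bibitem{GJ} J. Guo and Q. Jiu, \emph{Stability and instability on the De Gregorio modification of the Constantin--Lax--Majda model}, arXiv:2506.02800.

\bibitem{JSS} H. Jia, S. Stewart and V. \v{S}ver\'ak, \emph{On the De Gregorio modification of the Constantin--Lax--Majda model}, Arch. Ration. Mech. Anal. \textbf{231} (2019), 1269--1304.

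\bibitem{LLR} Z. Lei, J. Liu and X. Ren, \emph{On the Constantin--Lax--Majda model with convection}, Comm. Math. Phys. \textbf{375} (2020), 765--783.

\bibitem{OSW} H. Okamoto, T. Sakajo and M. Wunsch, \emph{On a generalization of the Constantin--Lax--Majda equation}, Nonlinearity \textbf{21} (2008), 2447--2461.

\bibitem{PC} M. M. G. Pascual-Caballo, \emph{On the instability of De Gregorio excited states}, arXiv:2610.03287.

\end{thebibliography}
\end{document}
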